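\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\hk}{\mathcal{H}_k}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\baselineskip=17pt

\title[The least negative Hecke eigenvalue]{A short proof of Lamzouri's omega result for the least negative Hecke eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamzouri proved that many Hecke eigenforms of level one and large weight $k$ have no negative eigenvalue $\lambda_f(n)$ with $n\le c\log k/\log\log k$. We reprove his theorem, with the same count of forms, by averaging one explicit polynomial with the Eichler--Selberg trace formula. The proof needs no extremal trigonometric polynomials, no harmonic weights or $L$-functions, and no bound for individual eigenvalues. It also gives his extension to squarefree level.
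\end{abstract}

\maketitle

\section{Introduction}

For an even integer $k$, let $\hk$ be the basis of normalized Hecke eigenforms of the space of weight $k$ cusp forms on $\mathrm{SL}(2,\mathbb{Z})$, so that $|\hk|=k/12+O(1)$. We write the $n$-th Fourier coefficient of $f\in\hk$ as $\lambda_f(n)n^{(k-1)/2}$. The function $\lambda_f$ is real and multiplicative, and
\begin{equation}\label{Eq:Hecke}
\lambda_f(p^{\ell+1})=\lambda_f(p)\lambda_f(p^\ell)-\lambda_f(p^{\ell-1})
\end{equation}
for every prime $p$ and every $\ell\ge1$. Our subject is the size of
$$n_f=\min\{n\ge 1:\lambda_f(n)<0\}.$$
We abbreviate $\log\log$ to $\log_2$ and $\log\log\log$ to $\log_3$.

The number $n_f$ is a modular counterpart of the least quadratic non-residue. Matom\"aki \cite{Ma12}, sharpening work of Kowalski, Lau, Soundararajan and Wu \cite{KLSW}, obtained $n_f\ll k^{3/4}$, and the generalized Riemann hypothesis gives $n_f\ll(\log k)^2$. The largest value of $n_f$ on $\hk$ is expected to be $(\log k)^{1+o(1)}$. In the other direction, \cite{KLSW} produced many forms with $\lambda_f(p)\ge0$ at all primes up to $(\log k)^{1/2+o(1)}$. Lamzouri \cite[Theorem 1.1]{La26} then reached the expected exponent for $n_f$ itself. The purpose of this note is to give a simpler proof of his result.

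\begin{thm}[Lamzouri]\label{Thm:Main}
There is an absolute constant $c>0$ such that, for every sufficiently large even $k$, at least
$$|\hk|\exp\bigg(-3\frac{\log k\log_3k}{(\log_2k)^2}\bigg)$$
forms $f\in\hk$ satisfy $n_f>c\log k/\log_2k$.
\end{thm}

The proof in \cite{La26} has four substantial inputs. Deligne's bound allows one to write $\lambda_f(p)=2\cos\theta_f(p)$. The peak polynomials of Gonek and Montgomery \cite{GoMo} give a minorant for the condition that $\theta_f(p)$ is small at all small primes. The Petersson formula evaluates the harmonic average of this minorant. Finally, the harmonic weights are removed by a lower bound for the Petersson norm, that is, for $L(1,\mathrm{sym}^2f)$ (see \cite{GHL}). Ng and Wang \cite{NW26} have carried this method over to Maass forms and their symmetric powers. They replace Deligne's bound by a correction term in the minorant and a case analysis of the eigenvalues outside $[-2,2]$.

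We keep the general plan of \cite{KLSW,La26}, which is to average a minorant, and Lamzouri's device of localizing more tightly at smaller primes. Our minorant is
$$
\prod_{p\le z}(1-t_p)^{r_pK}\cdot\bigg(1-\sum_{q\le z}(r_qt_q)^K\bigg),
\qquad t_p=\Big(\frac{2-\lambda_f(p)}{4}\Big)^2,
$$
where $p$ and $q$ run over primes, the $r_p$ are positive integers and $K$ is even. Its sign can be read off from the second factor, whatever real values the $\lambda_f(p)$ take, so Deligne's bound plays no role. The inequality $ye^{-y}\le 1/e$ takes the place of the estimates for peak polynomials. We average without weights, so no $L$-function appears. Apart from the Hecke relations, the arithmetic inputs are the Eichler--Selberg formula, estimated trivially, and Chebyshev's bound $\pi(z)\ll z/\log z$.

The pieces of this polynomial are classical. Each factor of the product is the kernel from Landau's proof of the Weierstrass approximation theorem \cite{Lan08}. High powers of a simple kernel were used by Tur\'an \cite{Tu60} to localize Kronecker's theorem, and a square multiplied by one minus a sum over primes is the shape of Selberg's lower bound sieve \cite{Sel}. The averaging in Section~\ref{Sec:Prelim} is the standard argument of Serre \cite{Se97} and of Conrey, Duke and Farmer \cite{CDF}.

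The same polynomial gives \cite[Theorem 1.2]{La26}, which concerns the set $\hk^*(N)$ of normalized newforms of weight $k$ on $\Gamma_0(N)$.

\begin{thm}[Lamzouri]\label{Thm:Main2}
There is an absolute constant $c>0$ with the following property. If $k\ge2$ is even, $N$ is squarefree and $kN$ is sufficiently large, then at least
$$|\hk^*(N)|\exp\bigg(-3\frac{\log(kN)\log_3(kN)}{(\log_2(kN))^2}\bigg)$$
forms $f\in\hk^*(N)$ have $\lambda_f(n)>0$ for all $n\le c\log(kN)/\log_2(kN)$ coprime to $N$.
\end{thm}

All implied constants below are absolute.

\section{Preliminary results}\label{Sec:Prelim}

\subsection{Hecke eigenvalues as polynomials}
Define monic polynomials $X_\ell$ of degree $\ell$ by either of the equivalent identities
$$
\sum_{\ell\ge0}X_\ell(x)s^\ell=\frac1{1-xs+s^2},
\qquad
X_\ell(2\cos\theta)=\frac{\sin((\ell+1)\theta)}{\sin\theta}.
$$
They are orthonormal for the probability measure $d\mu_{ST}=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. By \eqref{Eq:Hecke} and multiplicativity,
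\begin{equation}\label{Eq:Product}
\lambda_f(n)=\prod_{p^\ell\| n}X_\ell(\lambda_f(p)).
\end{equation}
For integers $1\le\ell<m$, the largest zero of $X_\ell$ is $2\cos\frac{\pi}{\ell+1}\le 2-4\sin^2\frac{\pi}{2m}\le 2-4/m^2$. Hence
\begin{equation}\label{Eq:Positive}
X_\ell(x)>0\qquad\text{if } \ell<m \text{ and } x>2-4/m^2.
\end{equation}

\subsection{Averages of Hecke eigenvalues}
Put $\rho(n)=n^{-1/2}$ if $n$ is a square, and $\rho(n)=0$ otherwise.

\begin{lem}\label{Lem:Trace}
For even $k\ge4$ and all $n\ge1$,
$$\sum_{f\in\hk}\lambda_f(n)=\frac{k-1}{12}\rho(n)+O(n).$$
\end{lem}

\begin{proof}
The Eichler--Selberg formula \cite{Za} states that the left side equals
$$
-\frac1{2\sqrt n}\sum_{\substack{u\in\mathbb{Z}\\ u^2\le4n}}X_{k-2}\Big(\frac u{\sqrt n}\Big)H(4n-u^2)
-\frac12\sum_{d\mid n}\Big(\frac{\min(d,n/d)}{\sqrt n}\Big)^{k-1}.
$$
Here $H(0)=-1/12$, and for $h>0$ the Hurwitz class number $H(h)$ counts the reduced positive binary quadratic forms of discriminant $-h$ with weights in $(0,1]$. The first two coefficients of such a form are $O(\sqrt h)$, so $H(h)\ll h$. The terms with $u^2=4n$ give the main term. Each of the other $O(\sqrt n)$ values of $u$ contributes $O(\sqrt n)$, since $|X_{k-2}(u/\sqrt n)|\le 2\sqrt{n}/\sqrt{4n-u^2}$. The sum over $d$ is at most $n$.
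\end{proof}

To write the main term as an integral, we use the Plancherel measure
$$
d\mu_p=\sum_{j\ge0}\frac{X_{2j}(x)}{p^j}\,d\mu_{ST}
=\frac{1+1/p}{(1+1/p)^2-x^2/p}\,d\mu_{ST}
$$
on $[-2,2]$. The series is the even part of the generating function at $s=p^{-1/2}$, and converges uniformly. Orthonormality gives $\int X_\ell\,d\mu_p=\rho(p^\ell)$; in particular $\mu_p$ is a probability measure. Since $\mu_p\ge\frac23\mu_{ST}$, we have
\begin{equation}\label{Eq:Mass}
\mu_p([2-\eta,2])\gg\eta^{3/2}\qquad(0<\eta\le1).
\end{equation}

Given a finite set $\PP$ of primes, let $\mu=\prod_{p\in\PP}\mu_p$. If $F$ is a real polynomial in the variables $(x_p)_{p\in\PP}$, we denote by $F(f)$ its value at $x_p=\lambda_f(p)$.

\begin{lem}\label{Lem:Average}
Suppose that $F$ has degree at most $D_p$ in $x_p$ and that $|F|\le1$ on $[-2,2]^{\PP}$. Put $M=\prod_{p\in\PP}p^{D_p}$. Then, for even $k\ge4$,
$$\sum_{f\in\hk}F(f)=\frac{k-1}{12}\int F\,d\mu+O(M^2).$$
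\end{lem}

\begin{proof}
Write $F=\sum_{n\mid M}b_n\prod_{p^\ell\|n}X_\ell(x_p)$. By orthonormality, $|b_n|\le1$. We have $F(f)=\sum_{n\mid M}b_n\lambda_f(n)$ and $\int F\,d\mu=\sum_{n\mid M}b_n\rho(n)$, so the claim follows from Lemma~\ref{Lem:Trace}.
\end{proof}

\section{Proof of Theorems \ref{Thm:Main} and \ref{Thm:Main2}}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $c\in(0,1)$ be a small constant, let $k$ be large in terms of $c$, and put
$$z=\frac{c\log k}{\log_2k},\qquad K=2\lceil\log z\rceil.$$
Let $\A$ be the set of $f\in\hk$ with $\lambda_f(n)>0$ for all $n\le z$, and let $\PP$ be the set of primes up to $z$. For $p\in\PP$, let $m_p$ be the least integer with $p^{m_p}>z$. Thus $m_p\ll\log z$, and $m_p=2$ when $p>\sqrt z$. With $r_p=m_p^4$ and $t_p=(2-x_p)^2/16$, define
$$
w_p=(1-t_p)^{r_pK},\qquad
F=\prod_{p\in\PP}w_p\cdot\bigg(1-\sum_{q\in\PP}(r_qt_q)^K\bigg).
$$

Suppose that $F(f)>0$. Since $K$ is even, every $w_p$ is nonnegative, so we must have $0\le r_pt_p<1$ for all $p\in\PP$. This implies both that $F(f)\le1$ and that $\lambda_f(p)>2-4/m_p^2$ for all $p\in\PP$. Any prime power $p^\ell\le z$ has $\ell<m_p$, so $f\in\A$ by \eqref{Eq:Product} and \eqref{Eq:Positive}. Consequently
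\begin{equation}\label{Eq:Minorant}
|\A|\ge\sum_{f\in\hk}F(f).
\end{equation}

We next estimate $\int F\,d\mu$. On $[-2,2]^{\PP}$ we have $t_p,w_p\in[0,1]$ and
$$(r_pt_p)^Kw_p\le\big(r_pt_pe^{-r_pt_p}\big)^K\le e^{-K}\le z^{-2},$$
so that
\begin{equation}\label{Eq:Cube}
1\ge F\ge\prod_{p\in\PP}w_p-z^{-2}\sum_{q\in\PP}\ \prod_{p\in\PP\setminus\{q\}}w_p\ge-1.
\end{equation}
By Bernoulli's inequality, $w_p\ge1-r_pKt_p\ge\frac12$ when $0\le 2-x_p\le(r_pK)^{-1/2}$. Hence \eqref{Eq:Mass} gives
$$a_p:=\int w_p\,d\mu_p\gg(r_pK)^{-3/4}\gg(\log z)^{-15/4},$$
and so $a_p\ge(\log z)^{-4}$, as $z$ is large. Integrating \eqref{Eq:Cube}, we find that
\begin{equation}\label{Eq:Integral}
\int F\,d\mu\ge\bigg(1-z^{-2}\sum_{q\in\PP}\frac1{a_q}\bigg)\prod_{p\in\PP}a_p\ge\frac12(\log z)^{-4\pi(z)}.
\end{equation}

By \eqref{Eq:Cube}, Lemma~\ref{Lem:Average} applies to $F$ with $D_p=2(r_p+1)K$. Chebyshev's bound gives
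$$
\log M\ll(\log z)^2\sum_{p\in\PP}r_p\ll(\log z)^2\big(\pi(z)+\sqrt z(\log z)^4\big)\ll z\log z\le c\log k,
$$
and also $\pi(z)\log_2z\ll cE$, where $E=\log k\log_3k/(\log_2k)^2$. Fix $c$ so small that $M\le k^{1/12}$ and $4\pi(z)\log_2z\le E$. Then \eqref{Eq:Minorant}, Lemma~\ref{Lem:Average} and \eqref{Eq:Integral} yield
$$|\A|\ge\frac{k-1}{24}e^{-E}-O(k^{1/6})\ge|\hk|e^{-3E}$$
for large $k$, because $E\to\infty$ and $E=o(\log k)$. Every $f\in\A$ has $n_f>z$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main2}]
Only the trace estimate has to be changed. Let $(n,N)=1$, so that \eqref{Eq:Product} holds for $f\in\hk^*(N)$, and let $\Tr_N(n)$ be the trace of $n^{-(k-1)/2}T_n$ on the space of all cusp forms of weight $k$ on $\Gamma_0(N)$. Write $d(N)$ and $\omega(N)$ for the numbers of divisors and of prime divisors of $N$. Serre's estimate of the Eichler--Selberg formula \cite[Proposition 4]{Se97}, with the dependence on $n$ recorded in \cite[(1.2)]{Pe18}, implies that for squarefree $N$ and even $k\ge 2$,
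$$\Tr_N(n)=\frac{k-1}{12}\rho(n)\prod_{p\mid N}(p+1)+O\big(n^2N^{1/2}d(N)\big).$$
The decomposition into oldforms and newforms gives
$\Tr_N(n)=\sum_{L\mid N}d(L)\sum_{f\in\hk^*(N/L)}\lambda_f(n)$. Inverting this relation, we obtain
$$
\sum_{f\in\hk^*(N)}\lambda_f(n)=\sum_{L\mid N}(-2)^{\omega(L)}\Tr_{N/L}(n)
=\frac{k-1}{12}\varphi(N)\rho(n)+O\big(n^2N^{2/3}\big).
$$
The case $n=1$ shows that $|\hk^*(N)|\sim(k-1)\varphi(N)/12=(kN)^{1-o(1)}$. Moreover, if no prime of $\PP$ divides $N$, then Lemma~\ref{Lem:Average} holds for $\hk^*(N)$ with its main term multiplied by $\varphi(N)$ and with error $O(M^3N^{2/3})$.

Now replace $k$ by $kN$ in the definitions of $z$ and $E$, take $\PP=\{p\le z:p\nmid N\}$, and let $\A$ be the set of $f\in\hk^*(N)$ with $\lambda_f(n)>0$ for all $n\le z$ coprime to $N$. The proofs of \eqref{Eq:Minorant}--\eqref{Eq:Integral} are unchanged, and $M\le(kN)^{1/12}$. Therefore
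$$|\A|\ge\frac{(k-1)\varphi(N)}{24}e^{-E}-O\big((kN)^{11/12}\big)\ge|\hk^*(N)|e^{-3E}$$
once $kN$ is large.
\end{proof}

\end{document}
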